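\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\CM{\mathrm{CM}}
\def\sCM{\underline{\mathrm{CM}}}
\def\End{\mathrm{End}}
\def\sEnd{\underline{\mathrm{End}}}
\def\Ext{\mathrm{Ext}}
\def\ind{\operatorname{ind}}
\def\cone{\operatorname{cone}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}

\begin{document}

\title{\bf Lifting stable degenerations\\ of Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a Gorenstein local algebra $R$, we show that the obstruction to lifting a stable degeneration of Cohen-Macaulay modules to an ordinary one is a class in $NK_0(R)$, provided the stable degeneration is given by a triangle with a nilpotent endomorphism. This proviso is automatic for Henselian $R$. We decide when lifting is always possible for reduced complete curve singularities, for normal surface singularities in positive characteristic, and for simple singularities. We also prove that degeneration and stable degeneration are transitive.
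\end{abstract}

\section{Introduction}

A module $M$ over a finite-dimensional algebra degenerates to $N$ when the orbit of $N$ lies in the closure of that of $M$. Riedtmann \cite{R} and Zwara \cite{Z} expressed this relation by a short exact sequence. Yoshino extended it to noetherian algebras in \cite{Y1}, and to stable categories in \cite{Y2}, as follows.

Let $k$ be any field and let $(R,\m,k)$ be a Gorenstein local $k$-algebra. Put $V=k[t]_{(t)}$ and $K=k(t)$. Write $\CM(R)$ for the category of maximal Cohen-Macaulay modules and $\sCM(R)$ for its stable category. Then $M$ \emph{stably degenerates} to $N$ if some $Q\in\CM(R\otimes_kV)$ has $Q[1/t]$ stably isomorphic to $M\otimes_kK$ and $Q/tQ$ stably isomorphic to $N$. The subject of \cite{Y2} is the comparison of four conditions on $M,N\in\CM(R)$.

\begin{itemize}
\item[(1)] $M\oplus R^a$ degenerates to $N\oplus R^b$ for some $a,b\geq0$.
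\item[(2)] In $\sCM(R)$, the object $N$ is the cone of a morphism $\binom{\phi}{\psi}:Z\to M\oplus Z$ with $\psi$ nilpotent.
\item[(3)] $M$ stably degenerates to $N$.
\item[(4)] For some $X\in\CM(R)$, condition (1) holds for $M\oplus X$ and $N\oplus X$.
\end{itemize}

Yoshino proved $(1)\Rightarrow(2)\Rightarrow(3)$. For complete $R$ and infinite $k$ he proved $(3)\Rightarrow(4)$, and also $(3)\Rightarrow(2)$ if the singularity is isolated. He obtained $(3)\Rightarrow(1)$ for artinian rings, and showed that it fails for the cusp.

Saor\'{\i}n and Zimmermann \cite{SZ} later proved an axiomatic form of $(3)\Rightarrow(2)$ in triangulated categories with split idempotents. For complete $R$ that implication should be credited to them. The passage back to (1) was studied for even-dimensional singularities of type $A_n$ in \cite{HY}, and for graded modules in \cite{H}. Transitivity of degeneration over noetherian algebras, a question of Yoshino, was established by Takahashi \cite{Ta} up to direct sums of copies; it is recorded as open in \cite{HT}.

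We prove the following.

\begin{itemize}
\item A triangle as in (2) has a class $\omega\in NK_0(R)$. Condition (1) holds if and only if the triangle can be chosen with $\omega=0$, and it is enough that $\omega$ vanish after a ramified base change (Theorem \ref{lift}).
\item Condition (2) implies (1) for $M^n$ and $N^n$, for all large $n$ (Theorem \ref{powers}).
\item If $R$ is reduced and $(2)\Rightarrow(1)$ holds for all pairs, then $R$ is seminormal. The converse holds in dimension one, and for algebraic surfaces over an algebraically closed field of positive characteristic. Over such a field, (1), (2) and (3) are equivalent for \emph{every} complete normal Gorenstein surface singularity (Theorem \ref{lowdim}).
\item For a simple singularity in characteristic $\neq2$, conditions (1), (2) and (3) are equivalent if and only if the dimension is even or the type is $A_1$ (Theorem \ref{ADE}).
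\item The implication $(3)\Rightarrow(4)$ needs no hypothesis. The implication $(3)\Rightarrow(2)$ holds if $R$ is Henselian or $K_{-1}(R)$ is torsion, but not in general (Theorem \ref{cond}, Example \ref{node}).
\item Degeneration and stable degeneration are always transitive (Theorems \ref{trans} and \ref{sttrans}).
\end{itemize}

One might expect $(2)\Rightarrow(1)$ to hold for all pairs exactly when $NK_0(R)=0$. Example \ref{tac} disproves this. We do not have a criterion in terms of $R$ alone that covers every ring. In particular, we leave open the case of general normal surfaces in characteristic zero.

Sections 2 and 3 contain preliminaries on degenerations and on $NK_0$. The general comparison occupies Sections 4 and 5, the classifications Sections 6 and 7, and the order relation Section 8.

\section{Review of degenerations}

In this section only, $R$ is any left noetherian $k$-algebra. Modules are finitely generated.

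\begin{defn}[\cite{Y1}]\label{defdeg}
$M$ \emph{degenerates} to $N$ if there are a discrete valuation $k$-algebra $W$, with residue field $k$ and fraction field $L$, and a finitely generated $W$-flat $R\otimes_kW$-module $Q$ such that $Q\otimes_WL\cong M\otimes_kL$ and $Q\otimes_Wk\cong N$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.2]{Y1}}]\label{YZ}
$M$ degenerates to $N$ if and only if there is an exact sequence
$0\to Z\xrightarrow{\binom{\phi}{\psi}}M\oplus Z\to N\to0$ with $\psi$ nilpotent.
\end{thm}

Taking $\psi=0$, we see that an extension of $X$ by $Y$ degenerates to $X\oplus Y$.

A \emph{lattice} for $M$ is a finitely generated $R[t]$-module $Q$ on which $t$ is regular and for which $Q[1/t]\cong M[t^{\pm1}]$. Then $M$ degenerates to $N$ if and only if $N\cong Q/tQ$ for some lattice $Q$ for $M$. Indeed, a lattice gives the family $Q\otimes_{k[t]}V$. Conversely, a sequence as in Theorem \ref{YZ} gives the lattice $\operatorname{Coker}\binom{\phi}{t+\psi}$, where the map goes from $Z[t]$ to $M[t]\oplus Z[t]$.

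\begin{thm}\label{trans}
If $M_0$ degenerates to $M_1$ and $M_1$ degenerates to $M_2$, then $M_0$ degenerates to $M_2$.
\end{thm}

\begin{proof}
For $i=1,2$ take a lattice $Q_i$ for $M_{i-1}$ with $Q_i/tQ_i\cong M_i$. We may assume $t^eM_1[t]\subseteq Q_2\subseteq M_1[t]$ for some $e$. Let $Q'$ be the base change of $Q_1$ along the flat map $k[t]\to k[t]$, $t\mapsto t^{e+1}$. It is again a lattice for $M_0$, and
\[
Q'/t^{e+1}Q'\cong M_1[t]/t^{e+1}M_1[t].
\]
Let $Q\subseteq Q'$ be the preimage of $Q_2/t^{e+1}M_1[t]$. It contains $t^eQ'$, so it is a lattice for $M_0$. Since $t^{e+1}Q'\subseteq tQ$ and $t^{e+1}M_1[t]\subseteq tQ_2$, we get $Q/tQ\cong Q_2/tQ_2\cong M_2$.
\end{proof}

From now on $R$ is as in the introduction. Condition (1) depends only on the stable isomorphism classes of $M$ and $N$. By Theorem \ref{trans} it is a transitive relation.

\section{Remarks on the group $NK_0(R)$}

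Let $B$ be a Gorenstein ring of finite Krull dimension. We identify $\sCM(B)$ with the singularity category of $B$ \cite{Bu}. A homomorphism $f:X\to X'$ in $\CM(B)$ is a stable isomorphism exactly when its mapping cone is perfect. In that case we set
\[
\ind f=[\cone f]\in K_0(B).
\]
The index is additive under composition, by the octahedral axiom.

\begin{lemma}\label{index}
The class $\ind f$ depends only on the stable class of $f$. There are finitely generated projective modules $P,P'$ with $X\oplus P\cong X'\oplus P'$ and $\ind f=[P]-[P']$.
\end{lemma}

\begin{proof}
Choose a surjection $\pi:P\to X'$ with $P$ finitely generated projective, and let $P'$ be the kernel of $(f,\pi):X\oplus P\to X'$. It is Cohen-Macaulay of finite projective dimension, hence projective. As $\Ext^1_B(X',P')=0$, the surjection $(f,\pi)$ splits. The triangle $\cone f\to P'[1]\to P[1]\to$ gives the formula. A map stably equal to $f$ has the form $f+\pi h$, and then $(f+\pi h,\pi)$ differs from $(f,\pi)$ by an automorphism of $X\oplus P$.
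\end{proof}

Recall that $NK_0(R)$ is the kernel of the map $K_0(R[x])\to K_0(R)$ given by $x\mapsto0$.

\begin{defn}
Let $Z\in\CM(R)$ and let $\psi\in\End_R(Z)$ be stably nilpotent. We put
\[
\omega(Z,\psi)=\ind\bigl(1+x\psi:Z[x]\to Z[x]\bigr)\in NK_0(R).
\]
\end{defn}

By Lemma \ref{index} and additivity, $\omega(Z,\psi)$ depends only on the isomorphism class of the pair $(Z,\psi)$ in $\sCM(R)$. It vanishes if $\psi$ is nilpotent in $\End_R(Z)$. If $k$ has characteristic $p>0$, then $(1+x\psi)^{p^a}$ is stably the identity for large $a$. Hence
\begin{equation}\label{ptors}
p^a\,\omega(Z,\psi)=0\qquad(a\gg0).
\end{equation}

The next fact is standard.

\begin{lemma}\label{compl}
Let $A$ be a finitely generated $k$-algebra which is regular outside a maximal ideal $\m$, and let $\widehat A$ be the $\m$-adic completion. Then $NK_0(A)\to NK_0(\widehat A)$ is bijective.
\end{lemma}

\begin{proof}
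For both rings the complement of $\m$ is regular, so its $NK$-groups vanish. By localization \cite[Theorem 7.4]{TT}, we may replace both groups by the groups with supports in $\m$. These agree by \cite[Theorem 7.1]{TT}, applied to $A\to\widehat A$ and $A[x]\to\widehat A[x]$.
\end{proof}

\section{Conditions for stable degeneration}

We add a variant of (2) to our list.
\begin{itemize}
\item[$(2')$] In $\sCM(R)$, the object $N$ is the cone of a morphism $\binom{\phi}{\psi}:Z\to M\oplus Z$ with $\psi^e=\psi^{e+1}$ for some $e$.
\end{itemize}

\begin{thm}\label{cond}
We always have $(2)\Rightarrow(2')\Leftrightarrow(3)\Rightarrow(4)$. If $R$ is Henselian, or if $K_{-1}(R)$ is a torsion group, then $(3)\Rightarrow(2)$.
\end{thm}

We begin with Riedtmann's family, in the form used in \cite{Y2}. Suppose that $N$ is the cone of $\binom{\phi}{\psi}:Z\to M\oplus Z$, and represent $\phi,\psi$ by homomorphisms. Choose an embedding $\iota:Z\to F$ into a free module with Cohen-Macaulay cokernel. Put $M'=F\oplus M$ and $\phi'=\binom{\iota}{\phi}$. Define $Q$ by
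\begin{equation}\label{family}
0\to Z[t]\xrightarrow{\binom{\phi'}{t+\psi}}M'[t]\oplus Z[t]\to Q\to0 .
\end{equation}
Then $Q$ is an extension of $(F/\iota Z)[t]$ by $(M\oplus Z)[t]$, so $Q\in\CM(R[t])$. In particular $Q$ is flat over $k[t]$. The module $N'=Q/tQ$ is stably isomorphic to $N$, and there is an exact sequence
\begin{equation}\label{ses}
0\to Z\to M'\oplus Z\to N'\to0 .
\end{equation}
Since $t+\psi$ is injective on $Z[t]$, the natural map $j:M'[t]\to Q$ is injective and
\begin{equation}\label{conej}
\cone j\cong\cone(t+\psi)
\end{equation}
in the derived category of $R[t]$.

\begin{lemma}\label{split}
Let $Q$ be an $R[t]$-module on which $t$ is regular. Let $E$ be an $R[t]$-submodule such that $Q\to P=Q/E$ splits over $R$. Then for every $n\geq1$ there is an exact sequence of $R$-modules
\[
0\to P\to E/t^nE\oplus P\to Q/t^nQ\to0
\]
whose component $P\to P$ is $t^n$.
\end{lemma}

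\begin{proof}
On $Q=E\oplus P$, multiplication by $t^n$ is an injective triangular matrix with diagonal entries $t^n$. Factor out $E$ in its source and $t^nE$ in its target.
\end{proof}

\begin{lemma}\label{torsion}
If $M$ stably degenerates to $N$, there is an exact sequence
\[
0\to M\otimes_kV\to Q\to P\to0
\]
in $\CM(R\otimes_kV)$ such that $Q/tQ$ is stably isomorphic to $N$, and $t^e$ is stably zero on $P$ for some $e\geq1$.
\end{lemma}

\begin{proof}
Let $Q$ be a family as in (3). Clearing denominators gives a map $M\otimes_kV\to Q$ which becomes a stable isomorphism after inverting $t$. After adding a free module to $Q$, it is injective with Cohen-Macaulay cokernel $P$. Then $P[1/t]$ is projective, so $\sEnd(P)[1/t]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
The implication $(2)\Rightarrow(2')$ is clear.

Assume $(2')$. Since $\psi$ is stably annihilated by a nonzero polynomial over $k$, the map $t+\psi$ is a stable automorphism of $Z\otimes_kK$. By \eqref{conej}, the module $Q\otimes_{k[t]}V$ obtained from \eqref{family} gives (3). By \eqref{ses}, $M'\oplus Z$ degenerates to $N'\oplus Z$, which gives (4).

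Now assume (3). The next step is a version for modules of the argument in \cite{SZ}. Take the sequence of Lemma \ref{torsion}. As $t^e$ kills $\Ext^1_{R\otimes V}(P,-)$, the endomorphism $t^e$ of $M\otimes_kV$ extends to a map $Q\to M\otimes_kV$. That endomorphism has an $R$-linear left inverse, so the sequence splits over $R$. Lemma \ref{split} gives an exact sequence
\begin{equation}\label{big}
0\to P\xrightarrow{\binom{\phi}{\psi}}M\oplus P\to Q/tQ\to0
\end{equation}
of $R$-modules, where $\psi$ is multiplication by $t$.

Let $\mathcal S$ be the stable category of all Gorenstein projective $R$-modules, finitely generated or not. These are the modules of cycles of acyclic complexes of projectives. The category $\mathcal S$ is triangulated and contains $\mathcal T=\sCM(R)$ as a full triangulated subcategory. Since $R\otimes_kV$ is $R$-free, $P$ belongs to $\mathcal S$, and $\psi^e=0$ there. The sequence $0\to P\xrightarrow{t^e}P\to P/t^eP\to0$ therefore gives
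\[
P/t^eP\cong P\oplus P[1]\quad\text{in }\mathcal S .
\]
The left side is an iterated extension of copies of $P/tP$, so it lies in $\mathcal T$. Add the identity of $P[1]$ to the first map of the triangle given by \eqref{big}. We obtain $(2')$ with $Z=P/t^eP$ and the endomorphism $\psi\oplus1$.

If $R$ is Henselian, idempotents of $\sEnd_R(Z)$ lift to $\End_R(Z)$. Then $P$ is isomorphic to an object of $\mathcal T$, and \eqref{big} gives (2).

Finally let $K_{-1}(R)$ be torsion. The object $P$ lies in the idempotent completion $\overline{\mathcal T}\subseteq\mathcal S$ of $\mathcal T$. The localization sequence of \cite{Sc} embeds $K_0(\overline{\mathcal T})/K_0(\mathcal T)$ in $K_{-1}(R)$. By \cite[Theorem 2.1]{Th}, an object of $\overline{\mathcal T}$ whose class lies in $K_0(\mathcal T)$ belongs to $\mathcal T$. Thus $P^n\in\mathcal T$ for some $n\geq1$. Define maps on $P^n$ by
\[
\phi_n(z_1,\dots,z_n)=\phi z_n,\qquad \psi_n(z_1,\dots,z_n)=(\psi z_n,z_1,\dots,z_{n-1}).
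\]
Then $\psi_n$ is nilpotent in $\mathcal T$, and $\binom{\phi_n}{\psi_n}$ is the direct sum of $\binom{\phi}{\psi}$ and the identity of $P^{n-1}$. This gives (2).
\end{proof}

Some hypothesis is needed for $(3)\Rightarrow(2)$, even for isolated singularities.

\begin{ex}\label{node}
Let $\operatorname{char}k\neq2$, and let $R$ be the local ring of $z^2=y^2(y+1)$ at the origin. With $s=1+t$, embed $R$ in $V$ by $y\mapsto s^2-1$, $z\mapsto s(s^2-1)$. Let $Q$ be the kernel of the resulting surjection $R\otimes_kV\to V$.

The primes containing $Q$ are $Q$ and $(\m,t)$. The first lies over $(0)\subset R$, so $Q$ is free there. At the second, $Q$ has depth two. Hence $Q$ is Cohen-Macaulay, $Q[1/t]$ is projective, and $Q/tQ\cong\m$. Thus $0$ stably degenerates to $\m$.

Suppose that $\m$ were the cone of a nilpotent endomorphism of $Z$ in $\sCM(R)$. The stable category of $\widehat R\cong k[[u,v]]/(uv)$ is semisimple, with simple objects $X=\widehat R/(u)$ and $X[1]=\widehat R/(v)$. Since $R$ is a domain, $\widehat Z$ has the same rank on both branches. So $\widehat Z\cong X^a\oplus X[1]^a$ stably, with $a\geq1$. A nilpotent endomorphism has nonzero kernel and cokernel on each of the two isotypic parts. Its cone therefore has at least four simple summands, whereas $\widehat\m=X\oplus X[1]$. So (2) fails.
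\end{ex}

\section{Degeneration and stable degeneration}

The following theorem describes the difference between (1) and (2).

\begin{thm}\label{lift}
For $M,N\in\CM(R)$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition $(1)$ holds.
\item[\rm(ii)] Condition $(2)$ holds with $\omega(Z,\psi)=0$.
\item[\rm(iii)] Condition $(2)$ holds, and the triangle can be chosen with the following property. There are a discrete valuation ring $W$ essentially of finite type over $k$, with residue field $k$ and fraction field $L$, and a nonzero nonunit $\tau\in W$, such that $x\mapsto1/\tau$ sends $\omega(Z,\psi)$ to zero in $K_0(R\otimes_kL)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Take the sequence of Theorem \ref{YZ} for $M\oplus R^a$ and $N\oplus R^b$. If $i=\operatorname{depth}Z<\dim R$, then $\psi$ is both injective and nilpotent on $H^i_\m(Z)\neq0$, which is absurd. So $Z\in\CM(R)$, and we get (2). The class $\omega$ vanishes because $\psi$ is nilpotent as a homomorphism.

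(ii)$\Rightarrow$(iii): Take $W=V$ and $\tau=t$.

(iii)$\Rightarrow$(i): Form the family $Q$ of \eqref{family}. We have $t+\psi=t(1+t^{-1}\psi)$. So by \eqref{conej}, $j$ becomes a stable isomorphism over $R[t^{\pm1}]$, and its index is the image of $\omega(Z,\psi)$ under $x\mapsto1/t$. Lemma \ref{index} gives
\[
M'[t^{\pm1}]\oplus P\cong Q[1/t]\oplus P',
\]
where $[P]-[P']$ is this image.

Regard $W$ as a $k[t]$-algebra by $t\mapsto\tau$, and denote base change to $R\otimes_kL$ by a subscript $L$. By assumption $[P_L]=[P'_L]$. Hence there is a projective module $P''$ such that $P_L\oplus P''$ and $P'_L\oplus P''$ are both free, of the same rank $a$. It follows that
\[
(M'\oplus R^a)\otimes_kL\cong Q_L\oplus(R\otimes_kL)^a .
\]
The module $(Q\otimes_{k[t]}W)\oplus(R\otimes_kW)^a$ is $W$-flat with special fibre $N'\oplus R^a$. By Definition \ref{defdeg}, $M'\oplus R^a$ degenerates to $N'\oplus R^a$.
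\end{proof}

\begin{cor}\label{closure}
If $NK_0(R)=0$, then $(1)\Leftrightarrow(2)$. If $k$ is algebraically closed, a triangle as in $(2)$ yields $(1)$ as soon as $x\mapsto1/t$ sends $\omega(Z,\psi)$ to zero in $K_0(R\otimes_k\overline K)$.
\end{cor}

\begin{proof}
The first claim is clear. For the second, $K_0$ commutes with filtered colimits, so the class vanishes over a finite extension $L$ of $K$. Take for $W$ a localization of the integral closure of $k[t]$ in $L$ at a maximal ideal over $(t)$, and take $\tau=t$.
\end{proof}

An artinian ring has $NK_0=0$, so the artinian case of \cite[Theorem 5.1]{Y2} is recovered. For any $R$, the obstruction disappears on taking enough copies.

\begin{thm}\label{powers}
If $(2)$ holds with $\psi^e=0$ in $\sCM(R)$, then $(1)$ holds for $M^n$ and $N^n$ for every $n\geq e$.
\end{thm}

\begin{proof}
Consider \eqref{family}. Since $Z[t]=Z\oplus(t+\psi)Z[t]$, we have $Q=M'[t]\oplus Z$ over $R$, and $t$ acts on $Q/M'[t]\cong Z$ as $-\psi$. Lemma \ref{split} gives an exact sequence
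\[
0\to Z\to (M')^n\oplus Z\to Q/t^nQ\to0
\]
with endomorphism $(-\psi)^n$. This is stably zero, so its class $\omega$ vanishes. By Theorem \ref{lift}, (1) holds for $M^n$ and $Q/t^nQ$. The latter is an iterated extension of $n$ copies of $N'$, so it degenerates to $(N')^n$. Apply Theorem \ref{trans}.
\end{proof}

\section{The case of curves and surfaces}

A reduced noetherian ring $R$ is \emph{seminormal} if it contains every element $s$ of its total ring of fractions with $s^2,s^3\in R$. By the Traverso--Swan theorem \cite{Sw}, such a ring has $\operatorname{Pic}R[x]=\operatorname{Pic}R$.

\begin{thm}\label{lowdim}
Let $R$ be reduced. If $R$ is not seminormal, there is an $N$ such that $(2)$ holds and $(1)$ fails for the pair $0,N$. If $R$ is seminormal, then $(1)\Leftrightarrow(2)$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\dim R=1$.
\item[\rm(b)] $k$ is algebraically closed of characteristic $p>0$, and $R$ is the local ring of an algebraic surface at a closed point, or its Henselization.
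\item[\rm(c)] $k$ is algebraically closed of characteristic $p>0$, and $R$ is complete and normal of dimension two.
\end{itemize}
\end{thm}

For Henselian $R$ we may add (3) to these equivalences, by Theorem \ref{cond}. The first assertion rests on two lemmas. In both, $(B,\n,\kappa)$ is a reduced Gorenstein local ring of dimension one, and degenerations are understood in terms of lattices.

\begin{lemma}\label{cyclic}
Let $N\in\CM(B)$ have rank one. If a free module degenerates to $N\oplus B^b$, then $N$ has a nonzero cyclic direct summand.
\end{lemma}

\begin{proof}
Comparing ranks, the free module is $B^{b+1}$. Localize the lattice to get a Cohen-Macaulay module $Q$ over $A=B[t]_{(\n,t)}$. Since $\Ext_A^1(Q,A)=0$, the projection $Q\to B^b$ lifts to a surjection $Q\to A^b$. Thus $Q=Q'\oplus A^b$ with $Q'/tQ'\cong N$. The module $Q'[1/t]$ is stably free of rank one, hence free. We identify it with $A[1/t]$.

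Let $\p_1,\dots,\p_r$ be the minimal primes of $B$. The height one primes of $A$ containing $t$ are the $(\p_l,t)$. At each of them $A$ is a discrete valuation ring with prime element $t$, and $Q'$ is generated by some $t^{a_l}$. We may assume $\max_l a_l=0$. Being reflexive, $Q'$ is determined by its localizations in height one. It is therefore the localization of
\[
\bigoplus_{i\in\mathbb Z}J_it^i,\qquad J_i=\bigcap_{a_l>i}\p_l .
\]
Hence $N\cong\bigoplus_iJ_i/J_{i-1}$. The summand for $i=0$ is $B/J_{-1}\neq0$.
\end{proof}

\begin{lemma}\label{badmodule}
Suppose that an element $s\notin B$ of the total ring of fractions satisfies $s^2,s^3\in B$ and $\n s\subseteq B$. Then some $N\in\CM(B)$ of rank one has no nonzero cyclic summand and is the cone of a nilpotent endomorphism in $\sCM(B)$.
\end{lemma}

\begin{proof}
The ring $B$ is Gorenstein and not regular, so $B'=B+Bs$ equals $(B:\n)=(\n:\n)=\End_B(\n)$. We have $s^2\in\n$, since otherwise $s=s^3/s^2\in B$. Thus $B'/\n\cong\kappa[s]/(s^2)$, and $B'$ is local with maximal ideal $\n'=\n+Bs$. Note also that all stable endomorphism rings over $B$ have finite length.

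The following sequence generalizes the one in \cite[Example 5.2]{Y2}:
\[
0\to\n\xrightarrow{\binom{1}{s}}B\oplus\n\xrightarrow{(s\ \ -1)}\n'\to0 .
\]
It is exact, and $s$ is stably nilpotent on $\n$ because $s^2\in\n$. If $\n'$ has no nonzero cyclic summand, take $N=\n'$.

Otherwise write $\n'=B\pi\oplus I$ with $\pi\neq0$. Endomorphisms of $\n'$ are multiplications by fractions, so both summands are ideals of $B'$. The local ring $C=B'/I$ has infinite length and its maximal ideal is generated by $\pi$. It is therefore a discrete valuation ring with residue field $\kappa$, and $C\in\CM(B)$. A power of $\pi$ lies in $\n C$, so $\pi$ is stably nilpotent on $C$. Its cone in the singularity category is $\kappa\cong\n[1]$.

After shifting, $N=\n$ is the cone of a nilpotent endomorphism. It is indecomposable because $\End_B(\n)=B'$ is local, and it is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowdim}]
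Suppose that $s\notin R$ and $s^2,s^3\in R$. Let $\p$ be an associated prime of $(R+Rs)/R$. This module embeds in $R/cR$ for a regular element $c$, so $\p$ has height one. Replace $s$ by a multiple whose class has annihilator $\p$. Then Lemma \ref{badmodule} applies to $B=R_\p$, and gives $N_0=\cone(\psi_0:Z_0\to Z_0)$.

By Cohen-Macaulay approximation, $Z_0$ is stably isomorphic to $Z_\p$ for some $Z\in\CM(R)$. Since $\sEnd_R(Z)_\p=\sEnd_B(Z_0)$, some $\psi\in\sEnd_R(Z)$ localizes to a unit multiple of $\psi_0$. Multiplying by a further element outside $\p$ makes $\psi$ nilpotent. Its cone $N$ satisfies (2) with $M=0$, and $N_\p$ is stably isomorphic to $N_0$. If (1) held, localizing a lattice at $\p$ would contradict Lemma \ref{cyclic}.

Now let $R$ be seminormal, and let $\omega=\omega(Z,\psi)$ come from a triangle as in (2). It has rank zero, and its determinant is trivial since $\operatorname{Pic}R[x]=0$.

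In case (a), $R\otimes_kK$ has dimension one. By Serre's splitting theorem, a class in its $K_0$ is determined by rank and determinant. So Theorem \ref{lift}(iii) holds with $W=V$ and $\tau=t$.

In cases (b) and (c), we claim that $\omega$ comes from a torsion class $\alpha\in NK_0(A)$ with trivial determinant, where $A$ is a reduced affine $k$-algebra of pure dimension two mapping to $R$. In case (b), $R$ is a filtered colimit of such algebras, and the claim follows from \eqref{ptors}. In case (c), Artin's algebraization theorem \cite[Theorem 3.8]{A} gives $R=\widehat A$ with $A$ normal and regular outside one point. The claim then follows from Lemma \ref{compl} and \eqref{ptors}.

Let $\beta$ be the image of $\alpha$ in $K_0(A')$, where $A'=A\otimes_k\overline K$. By Serre's theorem, $\beta=[P]-2[A']$ with $P$ projective of rank two and of trivial determinant. By Swan's Bertini theorem (see \cite{Mu}), a general map $P\to A'$ has as image the ideal $I$ of a finite, possibly empty, set of smooth points. The Koszul complex gives $\beta=-[A'/I]$. So $\beta$ lies in the subgroup $F^2K_0(A')$ generated by smooth points.

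Krishna \cite{Kr} proved that $F^dK_0$ is torsion-free for every reduced affine algebra of dimension $d\geq2$ over an algebraically closed field. Hence $\beta=0$, and Corollary \ref{closure} applies.
\end{proof}

The base change in Theorem \ref{lift}(iii) can kill a nonzero group $NK_0(R)$.

\begin{ex}\label{tac}
Let $k$ be perfect of odd characteristic $p$. Put
\[
S=k[[u,v]],\qquad h=v(v-u^2),\qquad D=S/(h),\qquad R=S[[w]]/(w(w-h)).
\]
Then $R=S\times_DS$ and $D=k[[u]]\times_{k[\varepsilon]}k[[u]]$, where $\varepsilon^2=0$ and all the maps are surjective. The $NK$-groups of $S$ and $k[[u]]$ vanish. So the Mayer--Vietoris sequences of \cite[Theorems 3.3 and 6.4]{Mi} give
\[
NK_0(R)\cong NK_1(D)\cong NK_2(k[\varepsilon]).
\]
Van der Kallen \cite{vdK} showed that $K_2(B[\varepsilon])\cong K_2(B)\oplus\Omega^1_{B/\mathbb Z}$, naturally in $B$, when $1/2\in B$. Hence $NK_0(R)\cong k[x]\,dx\neq0$.

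These isomorphisms commute with the substitution $x\mapsto x^p$, which kills $dx$. So every triangle as in (2) satisfies Theorem \ref{lift}(iii) with $W=V$ and $\tau=t^p$. Conditions (1), (2) and (3) are therefore equivalent over $R$, although $NK_0(R)\neq0$.
\end{ex}

\section{The case of simple singularities}

In this section $k$ is algebraically closed of characteristic $\neq2$. A simple singularity of positive dimension is defined by $f+u_1v_1+\dots+u_rv_r$, where the polynomial $f$ defines a simple plane curve singularity or a rational double point \cite{GK}.

\begin{thm}\label{ADE}
Let $R$ be a complete simple singularity of dimension $d\geq1$. Conditions $(1)$, $(2)$ and $(3)$ are equivalent for all $M,N\in\CM(R)$ if and only if $d$ is even or $R$ has type $A_1$.
\end{thm}

In particular, Theorem \ref{lowdim}(c) does not extend to dimension three. The proof needs two propositions.

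\begin{prop}\label{quot}
Let $\operatorname{char}k=0$, and let $R=k[[y_1,\dots,y_d]]^G$ be Gorenstein, where the finite group $G$ acts linearly, and freely outside the origin. Then $(1)$, $(2)$ and $(3)$ are equivalent.
\end{prop}

\begin{proof}
Put $A=k[y_1,\dots,y_d]^G$. By Lemma \ref{compl}, any class $\omega$ comes from some $\alpha\in NK_0(A)$. By homotopy invariance, $\alpha$ vanishes in $G_0(A[x])$, hence in $G_0(A\otimes_k\overline K)$. Pavic and Shinder \cite{PS} proved that $K_0\to G_0$ is injective for quasi-projective varieties with isolated quotient singularities over an algebraically closed field of characteristic zero. So $\alpha$ vanishes in $K_0(A\otimes_k\overline K)$. Apply Corollary \ref{closure} and Theorem \ref{cond}.
\end{proof}

Let $f\in k[y_1,\dots,y_n]$ define an isolated singularity at the origin. Put $R=k[[y]]/(f)$ and $R'=k[[y,u,v]]/(f+uv)$. For an $R$-module $X$, regard $\Phi_0X=X\otimes_RR[[v]]$ as an $R'$-module through $R'/(u)=R[[v]]$. Let $\Phi X$ be its first syzygy. Kn\"orrer's periodicity theorem \cite{Kn} says that $\Phi:\sCM(R)\to\sCM(R')$ is a triangle equivalence. This description of the functor is the one in \cite{O}.

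\begin{prop}\label{knorrer}
Each of $(1)$, $(2)$ and $(3)$ holds for $M,N$ if and only if it holds for $\Phi M,\Phi N$.
\end{prop}

\begin{proof}
For (2), and so for (3), this is immediate from the equivalence. The functor $\Phi_0$ is exact and preserves perfect complexes, also after adjoining $x$. It therefore induces $\Phi_*:NK_0(R)\to NK_0(R')$.

Lift $\Phi_0\psi$ to an endomorphism of a sequence $0\to\Phi Z\to F\to\Phi_0Z\to0$ with $F$ free. The cone of any endomorphism of $F[x]$ has class zero. Hence
\[
\omega(\Phi Z,\Phi\psi)=-\Phi_*\,\omega(Z,\psi).
\]
By Theorem \ref{lift}, it remains to show that $\Phi_*$ is injective.

Choose a localization $S=k[y]_g$, with $g(0)\neq0$, such that the origin is the only singular point of $A=S/(f)$. Put $A'=S[u,v]/(f+uv)$. By Lemma \ref{compl} and flat base change, $\Phi_*$ is identified with the map $NK_0(A)\to NK_0(A')$ induced by $X\mapsto X[v]$.

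This functor induces equivalences between the dg singularity categories of $A$ and $A'$, and between those of $A[x]$ and $A'[x]$ (\cite[Theorem 2.1]{O}; see \cite[Section 1]{PS}). Writing $K^{\rm sg}_*$ for the $K$-theory of these categories, there is a natural exact sequence
\[
G_1\to K_1^{\rm sg}\to K_0\to G_0
\]
by \cite[Section 1]{PS}. Since $G$-theory is homotopy invariant, $NK_1^{\rm sg}\cong NK_0$. Thus $\Phi_*$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ADE}]
Conditions (2) and (3) are equivalent by Theorem \ref{cond}. By Proposition \ref{knorrer} we may assume $d\leq2$. A singular plane curve germ is seminormal exactly when it is a node, so Theorem \ref{lowdim} settles $d=1$. For $d=2$, use Theorem \ref{lowdim}(c) in positive characteristic. In characteristic zero, rational double points are quotient singularities and Proposition \ref{quot} applies.
\end{proof}

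\section{Stable degeneration order}

Transitivity of stable degeneration is proved in \cite[Proposition 8.3]{Y2} for complete isolated singularities over infinite fields. None of these assumptions is needed.

\begin{thm}\label{sttrans}
Let $R$ be any Gorenstein local $k$-algebra. If $M_0$ stably degenerates to $M_1$ and $M_1$ stably degenerates to $M_2$, then $M_0$ stably degenerates to $M_2$.
\end{thm}

\begin{proof}
Put $A=R\otimes_kV$, and let $Q_1$ be a family for the first stable degeneration. We may assume $M_1=Q_1/tQ_1$. Apply Lemma \ref{torsion} to the second one and rotate the triangle. We obtain a map $\gamma:P\to M_1\otimes_kV$ in $\CM(A)$ such that $t^e$ is stably zero on $P$, and the reduction $\bar\gamma:P/tP\to M_1$ has cone $M_2$.

Let $Q'$ be the base change of $Q_1$ along the flat map $V\to V$, $t\mapsto t^{e+1}$. Then $Q'\in\CM(A)$, the module $Q'[1/t]$ is stably isomorphic to $M_0\otimes_kK$, and
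\[
Q'/t^{e+1}Q'\cong M_1\otimes_kV/t^{e+1}V .
\]
So $\gamma$ induces a map $P\to Q'/t^{e+1}Q'$. Let $\xi\in\Ext^1_A(P,Q')$ be the obstruction to lifting it to $Q'$.

We now use the classical lifting argument of Maranda. The obstruction to lifting the reduction $P\to Q'/tQ'=M_1$ is $t^e\xi$, and this is zero. Hence there is a map $\gamma':P\to Q'$ whose reduction modulo $t$ is $\bar\gamma$. Let $Q$ be its cone in $\sCM(A)$. Then $Q/tQ$ is stably isomorphic to $M_2$. Since $P[1/t]$ is projective, $Q[1/t]$ is stably isomorphic to $M_0\otimes_kK$.
\end{proof}

Consequently the relation $\leq_{st}$, defined in \cite{Y2} by chains of stable degenerations, is stable degeneration itself. For complete $R$ over an infinite field it is a partial order, by \cite[Theorem 8.2]{Y2}.

\end{document}
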